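# Half-vortex phase of the anisotropic Ising-XY model and its phase boundary, established by correlation inequalities

Claude

*Autonomous unpublished manuscript*

## Abstract

Bosons in the $p_x$ and $p_y$ orbitals of a square optical lattice are modelled by an Ising-XY model with a strong coupling $J_a$ and a weak coupling $J_b$. Monte Carlo simulations [arXiv:2310.20314] found a half-vortex phase in this model, with Ising and XY disorder but 2XY order. We prove that this phase exists and locate its boundary with the ordered phase up to a constant factor. For large $K=J_a/T$, the critical value of $J_b/T$ is of exact order $K^{1/4}e^{-2K}$. Below this scale, the Ising and XY correlations decay exponentially. Above it, there is Ising long-range order and algebraic XY order. The 2XY order is algebraic on both sides, and the Ising and XY correlation lengths are equal throughout. The factor $K^{1/4}$ comes from a zero mode of a single reversed bond.

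## 1. Introduction

The two-dimensional XY model has no long-range order. Below the Berezinskii-Kosterlitz-Thouless transition its vortices are bound and its correlations decay algebraically [1]. The corresponding upper and lower bounds were proved by McBryan and Spencer [2] and by Fröhlich and Spencer [3].

A term $\cos(2\theta_i-2\theta_j)$ in the energy produces half vortices joined by domain walls, and a phase in which only the doubled angle is ordered [4]. Pfister [5] established such a phase by comparison inequalities, and Plaga [6] recently added a power-law lower bound.

Half vortices also occur for $p$-orbital bosons, whose effective Ising-XY model has no such term [7,8]. Xu [8] predicted a half-vortex phase at strong anisotropy, and estimated that it gives way to the ordered phase at $T\sim J_b$. Ma, Zhang, Tian, Ding and Deng [9] observed this phase, called $B_2$, with a line-cluster Monte Carlo method. They found that the Ising and XY boundaries nearly coincide. We know of no earlier proof of either phase in this regime, and of no asymptotic formula for the boundary.

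The difficulty is that the Ising order is fragile. A straight domain wall costs only $2J_b$ per unit length, and its corners are half vortices that interact through spin waves. One can freeze the spin waves, in the manner of [5,6], and obtain two Onsager models. This proves disorder for $J_b/T\lesssim e^{-2J_a/T}$, but it proves no order and misses the true boundary by an unbounded factor.

We instead estimate the free energy of the corners with the spin waves included. The estimate enters a path expansion on the disordered side and a Peierls argument on the ordered side. The findings are as follows.

(I) The phase $B_2$ exists in an open region of couplings. Its 2XY order is algebraic rather than long-ranged.

(II) At low temperature, the Ising variable and the XY phase $\chi$ of [8,9] have the same correlation length. Their exponential decay therefore ends on one common line.

(III) This line lies at $J_b/T\asymp (J_a/T)^{1/4}e^{-2J_a/T}$. The ordered phase $A$ is present above a constant multiple of this scale.

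Section 2 defines the model and states the phase diagram. Section 3 develops the estimates, and Sec. 4 proves the results. Section 5 contains the conclusion and open questions.

## 2. Half vortex, model and phase diagram

We write $c,C$ for positive constants that may change from line to line. They do not depend on the couplings or the volume. The notation $a\asymp b$ means $cb\le a\le Cb$, and $|x|$ is the maximum norm.

### 2.1 Half vortices and frustrated plaquettes

Put an angle $\theta_x$ on each site and a sign $\tau_e$ on each edge. For an oriented edge $e=(x,y)$, let $\delta_e=\theta_y-\theta_x$. The *gauge model* has weight $e^{-K\mathcal E}$, where

$$\mathcal E=\sum_e(1-\tau_e\cos\delta_e)=\sum_e(1-\cos\xi_e),\qquad \xi_e=\delta_e+\pi\,\mathbf 1[\tau_e=-1]\pmod{2\pi}.\tag{1}$$

A plaquette or cycle is *frustrated* if the product of its signs is $-1$. The circulation of $\xi$ around it is then $\pi$ modulo $2\pi$, so it encloses a half vortex. Otherwise the circulation is $0$. Since $1-\cos\xi\ge2\xi^2/\pi^2$ on $[-\pi,\pi]$, a frustrated cycle of length $L$ has energy at least $2/L$.

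A gauge transformation adds $\pi$ to one angle and reverses the signs at that site. It preserves $\xi$, $2\theta$ and the frustration.

### 2.2 Model

Set $K=J_a/T$ and $\kappa=J_b/T$, with $0\le\kappa\le K$. Each site of $\mathbb Z^2$ carries an angle $\theta_x$ and an Ising spin $\sigma_x$. With $\sigma_e=\sigma_x\sigma_y$, the model of [8,9] is

$$-H/T=\sum_{e\text{ horizontal}}(\kappa+K\sigma_e)\cos\delta_e+\sum_{e\text{ vertical}}(K+\kappa\sigma_e)\cos\delta_e.\tag{2}$$

The two orbital phases are $\theta_1=\theta$ and $\theta_2=\theta+\sigma\pi/2$, and $\chi=\theta_1+\theta_2$.

We use wired boundary conditions: all sites outside $\Lambda_n=[-n,n]^2$ share one spin. By symmetry, this spin may be fixed to $\theta=0$, $\sigma=1$. For $\phi=\theta,2\theta,\chi,2\chi$, define

$$G_\sigma(x)=\langle\sigma_0\sigma_x\rangle,\qquad G_\phi(x)=\langle\cos(\phi_0-\phi_x)\rangle$$

in the limit $n\to\infty$. The limit exists and is translation invariant by the monotonicity in Sec. 3.1. Explicitly,

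$$G_\chi=\langle\sigma_0\sigma_x\cos2(\theta_0-\theta_x)\rangle,\qquad G_{2\chi}=\langle\cos4(\theta_0-\theta_x)\rangle .$$

At $\kappa=0$ in a free box, (2) is a gauge-fixed form of (1), as noted by Xu [8]. Indeed, one can gauge all vertical $\tau_e$ to $1$ and identify the horizontal ones with $\sigma_e$. A plaquette $p$ is then frustrated exactly when the product $\sigma_p$ of its four Ising spins is $-1$.

### 2.3 Phase diagram

Define

$$z=K^{1/4}e^{-2K}.$$

**Theorem.** *There are positive constants $K_0,c_*,C_*$ such that the following hold for $K\ge K_0$, $0\le\kappa\le K$ and $x\ne0$.*

*(a) There are $a(K)>0$ and $\eta(K)$, with $\eta(K)\to0$ as $K\to\infty$, such that*
$$G_{2\theta}(x),\ G_{2\chi}(x)\ge a(K)|x|^{-\eta(K)}.$$
*Moreover, $G_\theta,G_{2\theta},G_\chi,G_{2\chi}\le C|x|^{-c/K}$.*

*(b) $G_\sigma(x)G_{2\theta}(x)\le G_\chi(x)\le2G_\sigma(x)$.*

*(c) If $\kappa\le c_*z$, then $G_\sigma,G_\theta,G_\chi\le Cz^{-1}e^{-cz|x|}$.*

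*(d) If $\kappa\ge C_*z$, then $\inf_xG_\sigma(x)>0$.*

Table 1 lists the resulting orders. They are the ones by which [9] defines the two phases.

**Table 1.** Correlations for $K\ge K_0$.

| Order | $B_2$: $\kappa\le c_*z$ | $A$: $\kappa\ge C_*z$ |
|---|---|---|
| Ising ($\sigma$) | exponential decay | long-range |
| XY ($\chi$) | exponential decay | algebraic |
| 2XY ($2\chi$) | algebraic | algebraic |

By (a) and (b), the ratio $G_\chi/G_\sigma$ lies between a power of $|x|$ and $2$. The two functions therefore have the same exponential decay rate in every direction. Let $\kappa_c(K)$ be the supremum of the couplings at which they decay exponentially. Then

$$c_*K^{1/4}e^{-2K}\le\kappa_c(K)\le C_*K^{1/4}e^{-2K}.\tag{3}$$

Now fix the couplings with $\lambda=\ln(J_a/J_b)$ large, and vary $T$. Then $\kappa=Ke^{-\lambda}$, so (3) places the transition at $K^{3/4}e^{2K}\asymp e^{\lambda}$. This gives

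$$T_c=\frac{2J_a}{\lambda-\frac34\ln\lambda+O(1)}.\tag{4}$$

In particular, $T_c$ is far above the scale $J_b$ estimated in [8].

## 3. Methods and estimated quantities

From now on $K$ is large, and $R=\lceil K^{1/4}\rceil$. For a plaquette $p$, let $W_r(p)$ be the square box obtained by adding $r$ layers of sites around $p$.

### 3.1 Correlation inequalities

Call a function *elementary* if it is a product of signs times $\cos(m\cdot\theta)$, with $m$ an integer vector. Consider a weight $\exp(\sum_iJ_iX_i)$ with elementary $X_i$ and partition function $Z(J)$. If $|J_i'|\le J_i$ for all $i$, Ginibre's inequalities [10] state that, for elementary $X,Y$,

$$|\langle X\rangle_{J'}|\le\langle X\rangle_J,\qquad \langle XY\rangle_J\ge\langle X\rangle_J\langle Y\rangle_J.\tag{5}$$

Thus correlations are nonnegative and increase with the couplings. Constraints such as $X_i=1$ are allowed as limits of infinite coupling. Fourier expansion also shows that sign changes and phase shifts in the interactions cannot increase $Z$.

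If $X$ is an edge term with coupling $J$, deleting all other couplings gives

$$\langle X\rangle\ge I_1(J)/I_0(J)\ge1-C/J,\tag{6}$$

where $I_n$ is the modified Bessel function. We also need the following standard consequence of (5).

**Lemma 1.** *If $|J_i'|\le J_i$ for all $i$, then $Z(J')/Z(J)$ does not decrease when some $J_i$ and $|J_i'|$ are lowered by the same amount.*

*Proof.* The logarithmic derivative along this change is $\langle X_i\rangle_J\mp\langle X_i\rangle_{J'}\ge0$. ∎

Finally, consider the gauge model on a graph with $m$ sites and $O(m)$ edges. Restricting to $|\theta_x|\le K^{-1/2}$ shows that the sector $\tau\equiv1$ has weight at least $K^{-Cm}$, for the normalized a priori measure. Hence

$$\frac{\text{weight of }\{\mathcal E\ge E\}}{\text{weight of }\{\tau\equiv1\}}\le K^{Cm}e^{-KE}.\tag{7}$$

### 3.2 The cheapest frustrated configuration

**Lemma 2.** *For each $\varepsilon\in(0,1/2)$ there are $R_0,c_0>0$ with the following property. Consider the gauge model on a subgraph of $\mathbb Z^2$ containing $W_{R_0}(p)$. If $p$ is frustrated and $\mathcal E\le2+c_0$, then, modulo $2\pi$, one edge $e$ of $p$ has $|\xi_e-\pi|\le\varepsilon$ and every other edge has $|\xi_f|\le\varepsilon$.*

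*Proof.* First let $\xi$ be defined on all of $\mathbb Z^2$, with all plaquette circulations in $\pi\mathbb Z$, with $p$ frustrated and with $\mathcal E\le2$. We show that $\xi$ equals $\pi$ on one edge and $0$ elsewhere.

Write $\xi_e=\zeta_e+\pi b_e$ with $|\zeta_e|\le\pi/2$ and $b_e\in\{0,1\}$. The function $(1-\cos\zeta)/\zeta^2$ is strictly decreasing on $(0,\pi/2]$, so

$$1-\cos\xi_e\ge1-\cos\zeta_e\ge4\zeta_e^2/\pi^2.$$

The last inequality is strict unless $|\zeta_e|\in\{0,\pi/2\}$. Thus $\zeta$ is square summable, and its curl is $\pi q$ for a finitely supported integer function $q$.

Note that $\zeta$ cannot equal $\pm\pi/2$ on exactly two edges and vanish elsewhere. Some plaquette would then have circulation $\pm\pi/2$.

Suppose $q\neq0$. By Fourier transformation,

$$\frac1{\pi^2}\sum_e\zeta_e^2\ge\int\frac{|\hat q(k)|^2}{4-2\cos k_1-2\cos k_2}\,\frac{d^2k}{(2\pi)^2}.$$

Finiteness forces $\sum q=0$, so $\sum q^2$ is even. If $\sum q^2\ge4$, the integral is at least $1/2$, because the denominator is at most $8$. If $\sum q^2=2$, the integral is the effective resistance between two points of $\mathbb Z^2$, which is also at least $1/2$. Hence $\mathcal E\ge2$, and equality requires the excluded two-edge configuration. So $q=0$.

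Since $p$ is frustrated, some edge has $b_e=1$, and it costs $1+\cos\zeta_e\ge1$. Two such edges would again force the excluded configuration, so $e$ is unique.

An edge of $\mathbb Z^2$ has effective resistance $1/2$. The curl-free field $\zeta$ therefore satisfies $\sum_{f\ne e}\zeta_f^2\ge\zeta_e^2$. If $\zeta_e\ne0$, each of the two plaquettes at $e$ has another edge with $\zeta_f\neq0$. It follows that

$$\sum_{f\ne e}(1-\cos\zeta_f)>1-\cos\zeta_e.$$

This is immediate if some $|\zeta_f|\ge|\zeta_e|$. Otherwise it follows from the monotonicity of $(1-\cos\zeta)/\zeta^2$. We would obtain $\mathcal E>2$, so $\zeta_e=0$. The edge $e$ then uses all the energy, which proves the claim.

If the lemma failed, there would be counterexamples with $R_0\to\infty$ and $c_0\to0$. A subsequence converges on every edge. By Fatou's lemma, the limit is of the kind just classified. The energy of one edge of $p$ thus tends to $2$, and the total energy of all other edges tends to $0$. This is a contradiction. ∎

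### 3.3 The weight of one reversed bond

A single antiferromagnetic bond in the square-lattice XY model is known to be exactly at its canting threshold when it is as strong as the other bonds [11]. The next lemma determines its thermal weight.

Let $W$ be a square box of side at most $4R$, and let $e$ be an edge at distance at least $R$ from its boundary. Let $\mu$ be the ordinary XY measure on $W$ with coupling $K$. Let $\Omega$ be the event that $|\delta_f|\le\varepsilon$ for all edges $f$.

**Lemma 3.** *For a sufficiently small fixed $\varepsilon$, the quantity*
$$w_e=\mu\big[e^{-2K\cos\delta_e}\mathbf 1_\Omega\big]$$
*is at least $cz$ for wired boundary conditions, and at most $Cz$ for free boundary conditions.*

*Proof.* **Step 1: the soft direction.** Let $\psi$ minimize $d=\sum_{f\ne e}(\nabla_f\psi)^2$ subject to $\nabla_e\psi=1$, and put $g_f=\nabla_f\psi$. The maximum principle gives $|g_f|\le1$. We claim that

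$$d\le1+CR^{-2}\ \ \text{(wired)},\qquad 1-CR^{-2}\le d\le1\ \ \text{(free)}.\tag{8}$$

On $\mathbb Z^2$, the minimizer is a multiple of the difference of two translates of the potential kernel. It has $d=1$, and at distance $r$ it has size $O(r^{-1})$ and gradient $O(r^{-2})$ [12]. Cutting it off at a distance of order $R$ costs $O(R^{-2})$, since the first variation vanishes. This proves the wired bound.

Restriction to $W$ gives $d\le1$ in the free case. By planar duality, $1/d$ for a free box is the corresponding quantity for the wired dual box. This completes (8).

**Step 2: change of variables.** Write $\theta=\varphi+t\psi$, where $t=\delta_e\in(-\pi,\pi]$. Then $\varphi$ is an angle configuration on the graph with $e$ contracted. Let $\nu$ be the XY measure on that graph. Put $\omega_f=\nabla_f\varphi$ and

$$h_t=\sum_{f\ne e}\big[\cos\omega_f-\cos(\omega_f+tg_f)\big].$$

Then

$$w_e=\frac{\int e^{-K(1+\cos t)}\,\nu[e^{-Kh_t}\mathbf 1_\Omega]\,dt}{\int e^{-K(1-\cos t)}\,\nu[e^{-Kh_t}]\,dt}.\tag{9}$$

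Phase shifts do not increase partition functions, so $\nu[e^{-Kh_t}]\le1$. The symmetry $\varphi\to-\varphi$ gives $\nu[h_t]\le dt^2/2$. Jensen's inequality then gives $\nu[e^{-Kh_t}]\ge e^{-Kdt^2/2}$. Hence the denominator of (9) is $\asymp K^{-1/2}$.

**Step 3: lower bound.** There are $O(\sqrt K)$ edges. By (6) and a union bound, the event that all $|\omega_f|\le\varepsilon/2$ has $\nu$-probability at least $1/2$. This event is symmetric, and it implies $\Omega$ when $|t|\le K^{-1/4}$. Jensen's inequality on this event gives

$$\nu[e^{-Kh_t}\mathbf 1_\Omega]\ge\tfrac12e^{-Kdt^2/2}.$$

For such $t$, (8) gives

$$1+\cos t+\tfrac12dt^2\le2+\tfrac1{24}t^4+CR^{-2}t^2\le2+C/K.$$

The numerator of (9) is therefore at least $cK^{-1/4}e^{-2K}$.

**Step 4: upper bound.** On $\Omega$, the field $\delta$ is the gradient of a real function. So is $\omega_f=\delta_f-tg_f$, which satisfies $\omega_e=0$ and $|\omega_f|\le2\varepsilon$. Minimality of $\psi$ gives $\sum_{f\ne e}g_f\omega_f=0$.

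The two plaquettes at $e$ provide two disjoint three-edge paths between its ends. Each contributes at least $1/3$ to $d\le1$. Hence $g_f^2\le2/3$ for $f\neq e$, and $\sum_{f\ne e}g_f^4\le2/3$.

Let $r(u)=u^2/2-1+\cos u$. Since $|r'(u)|\le|u|^3/6$, Young's inequality gives

$$r(u+v)-r(u)\le\frac{(|u|+|v|)^4-u^4}{24}\le\frac98\cdot\frac{v^4}{24}+C|v||u|^3.$$

Applying this with $u=\omega_f$ and $v=tg_f$, we obtain

$$h_t\ge\frac{dt^2}2-\frac34\cdot\frac{t^4}{24}-\sum_{f\ne e}\alpha_f(1-\cos\omega_f),\qquad\alpha_f=C|t||g_f|.$$

Also $r(t)\ge\frac{29}{30}\,t^4/24$ for $|t|\le1$. Therefore, on $\Omega$,

$$1+\cos t+h_t\ge2-CR^{-2}t^2+ct^4-\sum_{f\ne e}\alpha_f(1-\cos\omega_f).$$

Choose $\varepsilon$ so small that $\alpha_f\le1/2$. The last sum amounts to lowering the couplings from $K$ to $K(1-\alpha_f)$. Integrating (6) along this change gives

$$\nu\big[e^{K\sum\alpha_f(1-\cos\omega_f)}\big]\le e^{C\sum\alpha_f}\le e^{CR|t|},$$

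where the last step uses Cauchy-Schwarz. With $u=K^{1/4}t$, the numerator of (9) is at most

$$K^{-1/4}e^{-2K}\int_{\mathbb R}e^{C|u|+Cu^2-cu^4}\,du\le CK^{-1/4}e^{-2K}.$$

Dividing by the denominator proves both bounds. ∎

We fix this $\varepsilon$ for the rest of the paper.

### 3.4 Clusters of frustrated plaquettes

Let $S$ be a finite set of plaquettes. In the gauge model on a large free box, define

$$\rho(S)=\frac{\mathbb P(\text{all plaquettes of }S\text{ are frustrated})}{\mathbb P(\text{no plaquette of }S\text{ is frustrated})}.$$

Link two plaquettes if their boxes $W_R$ share a site. A *cluster* is a finite set of plaquettes that is connected by links.

**Lemma 4.** *There are weights $w(Q)$ on clusters such that $\rho(S)\le\prod_Qw(Q)$, the product running over the maximal clusters of $S$, and*

$$\sum_{Q\ni p}16^{|Q|}\,w(Q)\le Cz\qquad\text{for every plaquette }p.\tag{10}$$

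*Proof.* The numerator and denominator of $\rho(S)$ differ only in the signs of infinite plaquette couplings. By Lemma 1, we may delete every edge outside the boxes $W_R(p)$, $p\in S$. The ratio then factorizes over clusters. Let $w(Q)$ be the factor belonging to $Q$. Its graph has at most $C|Q|\sqrt K$ sites.

*One plaquette.* By (7), configurations with $\mathcal E>2+c_0$ contribute at most

$$e^{-(2+c_0)K+C\sqrt K\ln K}=o(z).$$

In the remaining configurations, Lemma 2 applies. Exactly the two plaquettes at some edge $e$ of $p$ are frustrated. After a gauge transformation, $\tau=-1$ only on $e$, and $\Omega$ holds. All gauge classes have the same size, so these configurations contribute at most $\sum_{e\in\partial p}w_e\le Cz$ by Lemma 3.

*Two adjacent plaquettes.* Lemma 1 lets us drop one of the two constraints and its box. Again $w(Q)\le Cz$.

*All other clusters.* Lemma 2 gives $\mathcal E>2+c_0$ when all of $Q$ is frustrated. Also $\mathcal E\ge|Q|/4$, because each frustrated plaquette has energy at least $1/2$ and each edge lies in two plaquettes. Together these give $\mathcal E\ge2+c|Q|$. By (7),

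$$w(Q)\le e^{-2K-cK|Q|/2}.$$

At most $(CR^2)^k$ clusters of size $k$ contain $p$. These clusters therefore contribute $o(e^{-2K})$ to (10). ∎

## 4. Results

### 4.1 The 2XY order and the common Ising and XY boundary

**Proof of (a).** For the upper bound we use the method of [2]. Each of the four functions has the form $\langle s\,e^{ik(\theta_0-\theta_x)}\rangle$, with $k\ge1$ and $s$ a product of Ising spins. Shift $\theta_y$ by $iu_y$, where

$$u_y=\frac cK\ln_+\frac{|x|}{1+|y|}.$$

This bounds the function by

$$\exp\Big(-k(u_0-u_x)+2K\sum_e(\cosh\nabla_eu-1)\Big),$$

which is at most $C|x|^{-c'/K}$ when $c$ is small.

For the lower bound, (5) lets us pass to $\kappa=0$ in a free box. Summing over $\tau$ in (1) leaves a model for $\phi=2\theta$ with edge weight

$$F(\phi)=\cosh\big(K\cos(\phi/2)\big)=\sum_nI_{2n}(K)e^{in\phi}.\tag{11}$$

Appendix A shows that its correlations dominate those of the Villain model at an inverse temperature $\beta\ge cK$. Let $V_k(x)=\langle\cos k(\phi_0-\phi_x)\rangle$ in that Villain model, in the limit of free boxes. Then $G_{2\theta}\ge V_1$ and $G_{2\chi}\ge V_2$.

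For large $\beta$, the theorem of Fröhlich and Spencer [3] gives $V_1(x)\ge a_\beta|x|^{-\eta_\beta}$, with $a_\beta>0$ and $\eta_\beta\to0$ as $\beta\to\infty$. Sharp asymptotics were obtained recently by Park and Wu [13].

To treat $V_2$, let $\mathcal L$ be the lattice of divergence-free integer flows in a box, and put

$$\Theta(v)=\sum_{n\in\mathcal L+v}e^{-\|n\|_2^2/2\beta}.$$

Then $V_k=\Theta(kv)/\Theta(0)$, where $v$ is the unit flow along a path from $0$ to $x$. Regev and Stephens-Davidowitz [14] proved that

$$\Theta(v)^2\Theta(v')^2\le\Theta(0)^2\,\Theta(v+v')\,\Theta(v-v').$$

Taking $v'=v$ gives $V_2\ge V_1^4$. ∎

**Proof of (b).** The left inequality is the second part of (5).

For the right inequality, leave the common boundary spin unfixed and condition on all the values $|\cos\theta_y|$. The remaining variables are $\sigma_y$ and the signs of $\cos\theta_y$ and $\sin\theta_y$. In these variables, (2) is a ferromagnetic Ising system. The conditional expectation of $\sigma_0\sigma_x$ is therefore nonnegative.

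The conditioning determines $\cos2\theta_y$. Hence

$$\langle\sigma_0\sigma_x\cos2\theta_0\cos2\theta_x\rangle\le\langle\sigma_0\sigma_x\rangle.$$

By rotation invariance, the left side equals $G_\chi(x)/2$. ∎

### 4.2 The phase $B_2$ for $\kappa\le c_*z$

**Proof of (c).** Let $O$ be the observable defining $G_\sigma$, $G_\theta$ or $G_\chi$. Take $n>|x|+5R$ and fix the boundary spin.

**Step 1: a path expansion.** We adapt the path expansions of the Ising model [15]. Write the terms of (2) that do not contain $\sigma$ as $J_e\cos\delta_e$. Thus $J_e=K$ on vertical edges and $J_e=\kappa$ on horizontal edges. Expand each of their exponentials as $\cosh+\sinh$, and call an edge *odd* if $\sinh$ is chosen.

The map $(\theta_y,\sigma_y)\to(\theta_y+\pi,-\sigma_y)$ preserves every $\sigma_e\cos\delta_e$ and reverses $\cos\delta_e$ on the edges at $y$. It reverses $O$ exactly when $y\in\{0,x\}$. So a term of $\langle O\rangle$ vanishes unless $0$ and $x$ are the only sites of $\Lambda_n$ that meet an odd number of odd edges.

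Start at $0$. At each step, examine the unexamined edges at the current site in a fixed order, and follow the first odd one. By parity, this continues until the path $\gamma$ reaches distance $|x|$, where we stop. The path repeats no edge, and it determines the set $\bar\gamma$ of examined edges.

Sum over the choices on all other edges. On $\bar\gamma$, introduce uniform signs $\tau_e$ and replace $J_e$ by $J_e\tau_e$. Denote the resulting model by a superscript $\gamma$. Averaging over $\tau$ reproduces the $\sinh$ and $\cosh$ factors, and $Z^\gamma\le Z$. Thus

$$\langle O\rangle=\sum_\gamma\frac{Z^\gamma}Z\Big\langle O\prod_{e\in\gamma}\tau_e\Big\rangle^\gamma\le\sum_\gamma\Big\langle O\prod_{e\in\gamma}\tau_e\Big\rangle^\gamma.\tag{12}$$

**Step 2: independent cells.** Suppose $\gamma$ has $m$ horizontal and $\ell$ vertical edges. Take a square grid of spacing $4R$. Let $\Gamma$ be the set of vertical edges of $\gamma$ at distance at least $R$ from the grid lines. Averaging over translations shows that the grid can be placed so that $|\Gamma|\ge\ell/4$.

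By (5), the following constraints can only increase the term of $\gamma$ in (12):

- $\sigma\equiv1$;
- $\theta=0$ on the grid lines;
- $\tau_e=1$, except on $\Gamma$ and on the horizontal edges of $\gamma$.

Summing over the remaining signs bounds that term by

$$\kappa^m\,\mathbb E\prod_{e\in\Gamma}\tanh(K|\cos\delta_e|),\tag{13}$$

where $\mathbb E$ refers to the constrained model. The cells of the grid are now independent.

**Step 3: one cell.** Consider a cell containing $k$ edges of $\Gamma$. Setting $\kappa=0$ in its measure changes the density by a factor $e^{O(\kappa\sqrt K)}=1+o(1)$. What remains is the wired XY model with fluctuating signs on those $k$ edges.

These signs are all $+1$ with probability at least $1/2$. To see this, fix one such edge $e$. Keep only $e$ and the two horizontal segments joining it to the left side of the cell. By (5), this can only increase the probability that $\tau_e=-1$. The remaining graph is a cycle of length $O(R)$. By (7), the probability is at most

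$$K^{CR}e^{-cK/R}\le e^{-c'K^{3/4}}.$$

A union bound over the $O(\sqrt K)$ edges proves the assertion.

Given that all signs are $+1$, the measure is $\mu$ of Lemma 3. On $\Omega$,

$$e^{-2K\cos\delta_e}\le1-\tanh(K\cos\delta_e)\le2e^{-K}.$$

Since $2ke^{-K}\le1$, it follows that on $\Omega$

$$1-\prod_e\tanh(K|\cos\delta_e|)\ge\frac12\sum_ee^{-2K\cos\delta_e},$$

with $e$ running over the $k$ edges. By Lemma 3, the cell's factor in (13) is at most $1-ckz$. Multiplying over cells bounds (13) by $\kappa^me^{-c_1z\ell}$, for a constant $c_1>0$.

**Step 4: summation.** A path with $m$ horizontal steps has $m+1$ straight vertical runs, some possibly empty. Also $m+\ell\ge|x|$ and $e^{c_1z/2}\le2$. Therefore

$$\langle O\rangle\le e^{-c_1z|x|/2}\sum_{m\ge0}(4\kappa)^m\Big(1+2\sum_{j\ge1}e^{-c_1zj/2}\Big)^{m+1}.$$

The bracket is at most $C/z$. For small $c_*$, the series is at most $2C/z$, uniformly in $n$. ∎

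### 4.3 The phase $A$ for $\kappa\ge C_*z$

**Proof of (d).** By monotonicity we may take $\kappa=C_*z\le1$. Fix the boundary spin to $\sigma=1$. At first we also condition on the event $\mathcal F$ that $\sigma$ is constant on $\Lambda_N$, with $N$ chosen below. This conditioning is a ferromagnetic constraint.

**Step 1: contours.** Draw the dual edges across which $\sigma$ changes. Where four of them meet, continue straight. This splits the walls into closed contours, which may cross themselves.

Let $S(\gamma)$ be the set of plaquettes at which a contour $\gamma$ turns. Exactly two walls meet at such a corner, so $\sigma_p=-1$ there. The set $S(\gamma)$ determines $\gamma$, because along each dual row or column the straight pieces join the corners in consecutive pairs.

**Step 2: the probability of a contour.** Put $X_e=\cos\delta_e$ on vertical edges and $X_e=\sigma_e\cos\delta_e$ on horizontal edges. Every edge term of (2) then equals $(K+\kappa\sigma_e)X_e$.

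Let $Z^\pm(J)$ be the partition function with the following changes:

- the edges crossed by $\gamma$ have weight $e^{JX_e}$ and satisfy $\sigma_e=\pm1$;
- the plaquettes of $S(\gamma)$ satisfy $\sigma_p=\pm1$.

The weight of the event that $\gamma$ occurs is at most $Z^-(K-\kappa)$. The full partition function is at least $Z^+(K+\kappa)$. Hence

$$\mathbb P(\gamma\mid\mathcal F)\le\frac{Z^-(K-\kappa)}{Z^+(K-\kappa)}\cdot\frac{Z^+(K-\kappa)}{Z^+(K+\kappa)}.$$

By (6), $\partial_J\ln Z^+(J)\ge|\gamma|/2$. The second factor is therefore at most $e^{-\kappa|\gamma|}$.

In the first factor, the two models differ only in the signs of constraints. Regard the wiring as a set of infinite couplings inside a much larger free box. By Lemma 1, we may remove the wiring, the constraint $\mathcal F$, the edge constraints on $\gamma$ and all weak couplings. We may also lower all strong couplings to $K-\kappa$. By Sec. 2.2, the result is $\rho(S(\gamma))$ at coupling $K-\kappa$. Lemma 4 now gives

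$$\mathbb P(\gamma\mid\mathcal F)\le e^{-\kappa|\gamma|}\prod_Qw(Q).\tag{14}$$

Since $\kappa\le1$, the sum (10) at coupling $K-\kappa$ is at most $C_1z$, with $C_1$ independent of $C_*$. We set $C_*=2C_1$, so that this sum is at most $\kappa/2$.

**Step 3: the sum over contours.** We claim that, for every plaquette $p$,

$$\sum_{\gamma:\ p\in S(\gamma)}e^{-\kappa|\gamma|/2}\prod_Qw(Q)\le\frac\kappa2.\tag{15}$$

The straight pieces of $\gamma$ connect its clusters. Choose a spanning tree of pieces, rooted at the cluster containing $p$. This tree, together with its clusters, determines $\gamma$. Its pieces have total length at most $|\gamma|$.

Let $t_j$ be the total weight of all such trees of depth less than $j$, with $t_0=0$. From each corner, at most one piece leaves in each of four directions. The sum over its length is $\sum_{\ell\ge1}e^{-\kappa\ell/2}\le2/\kappa$. Thus

$$t_{j+1}\le\sum_{Q\ni p}w(Q)\,(1+2t_j/\kappa)^{4|Q|}.$$

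If $t_j\le\kappa/2$, the right side is at most $\sum_{Q\ni p}16^{|Q|}w(Q)\le\kappa/2$. Induction proves (15).

If $\sigma_0=-1$, some contour surrounds the origin, in the sense that it crosses a ray from the origin an odd number of times. On $\mathcal F$, it surrounds all of $\Lambda_N$. Each of its corners $p$ then satisfies $|\gamma|\ge\max(N,|p|)$. By (14) and (15),

$$\mathbb P(\sigma_0=-1\mid\mathcal F)\le\frac\kappa2\sum_pe^{-\kappa\max(N,|p|)/2}.$$

Choose $N$, independently of $n$, so that this is at most $1/4$.

**Step 4: removing the conditioning.** Let $M=|\Lambda_N|$, and write $\sigma_Y=\prod_{y\in Y}\sigma_y$. The indicator $\mathbf 1_{\mathcal F}$ is the average of $\sigma_Y$ over the even subsets $Y\subset\Lambda_N$. By (5), $\mathbb P(\mathcal F)\ge2^{1-M}$. Hence $\langle\sigma_0\mathbf 1_{\mathcal F}\rangle\ge2^{-M}$, and some odd subset $Y$ has $\langle\sigma_Y\rangle\ge2^{-M}$.

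The product $\sigma_Y\sigma_0$ is a product of at most $M$ edge variables $\sigma_e$. Comparison with an isolated edge gives

$$\langle\sigma_e\rangle\ge b:=\frac{I_0(K+\kappa)-I_0(K-\kappa)}{I_0(K+\kappa)+I_0(K-\kappa)}>0.$$

By (5), $\langle\sigma_0\rangle\ge\langle\sigma_Y\rangle\langle\sigma_Y\sigma_0\rangle\ge(b/2)^M$, uniformly in $n$. In infinite volume, $G_\sigma(x)\ge\langle\sigma_0\rangle\langle\sigma_x\rangle\ge(b/2)^{2M}$. ∎

## 5. Conclusion

We have proved the following for the anisotropic Ising-XY model at large $J_a/T$.

(I) The half-vortex phase $B_2$ exists and persists for nonzero $J_b$. Its 2XY correlation lies between two decaying powers. The nonzero magnetization $M_{2\chi}$ observed in [9] therefore vanishes slowly as the system grows.

(II) The Ising and $\chi$ correlations have one common threshold for exponential decay. Ising order always implies algebraic order of $\chi$, so the phase $D$ of [8,9] is absent for $K\ge K_0$.

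(III) The boundary between $B_2$ and $A$ obeys (3) and (4). Its scale is the weight of one reversed bond. That bond can cant by an angle of order $K^{-1/4}$, while an ordinary bond fluctuates by $K^{-1/2}$. The ratio of these two angles is the factor $K^{1/4}$.

For comparison, [9] reports transitions at $\kappa\approx0.262,\ 0.177,\ 0.119,\ 0.042$ for $K\approx1.5,\ 1.77,\ 2,\ 2.5$. These correspond to $\kappa/z\approx4.8,\ 5.3,\ 5.5,\ 5.0$. Our $K_0$ is not explicit, and this range is too narrow to test the power $1/4$.

Several questions remain open. We have not determined the limit of $\kappa_c/z$, or shown that long-range order begins exactly at $\kappa_c$. In phase $A$ we prove algebraic order of $\chi$, but not of the single-layer angle $\theta$. Statement (II) therefore does not settle the small splitting between the $\sigma$ and $\theta$ transitions reported in [9]. The order of the transition is also not addressed.

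## Appendix A: Comparison with the Villain model

The Villain weight is $V(\phi)=\sum_me^{-m^2/2\beta}e^{im\phi}$. We show that, for large $K$, there is a $\beta\ge cK$ such that

$$\langle\cos(v\cdot\phi)\rangle_F\ge\langle\cos(v\cdot\phi)\rangle_V\tag{A1}$$

on every finite graph and for every integer vector $v$. Here $F$ is the weight (11).

Gaussian mixtures of the kind used below appear in [16,17], where they lead to algebraic decay by other arguments. The matrix estimate is modelled on the lower bounds for Hankel matrices in [18].

**A Gaussian mixture.** Start a planar Brownian motion $B$ at $(\sqrt K,0)$ and condition on $|B_1|=\sqrt K$. Its final angle has density proportional to $e^{K\cos\phi}$. The skew-product decomposition gives the Hartman-Watson formula

$$F_n:=\frac{I_{2n}(K)}{I_0(K)}=\mathbb E\,e^{-Un^2/2},\qquad U=4\int_0^1|B_s|^{-2}\,ds.$$

Except with probability $Ce^{-c_2K}$, two things hold. The endpoint is within $\sqrt K/4$ of the start, and the Brownian bridge stays within $\sqrt K/4$ of its chord. Then $|B_s|\ge\sqrt K/2$ throughout. So with $u_0=16/K$,

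$$\mathbb P(U>u_0)\le Ce^{-c_2K}.$$

Set $\alpha=\pi^2/(c_2K)$ and $1/\beta=u_0+\alpha$.

**A positive kernel.** Up to a positive constant,

$$F(a-b)V(a+b)=\sum_{j\equiv k\ (\mathrm{mod}\ 2)}e^{-u_0(j^2+k^2)/4}\,N_{jk}\,e^{ija}e^{-ikb},$$

where

$$N_{jk}=e^{-\alpha(j-k)^2/8}\;\mathbb E\,e^{(u_0-U)(j+k)^2/8}.$$

We show that every finite principal submatrix of $N$, within one parity class, is positive semidefinite.

The first factor of $N$ is a Toeplitz matrix with symbol $\sum_me^{-\alpha m^2/2}e^{im\phi}$. By Poisson summation, this symbol lies between $\sqrt{2\pi/\alpha}\,e^{-\pi^2/2\alpha}$ and $2\sqrt{2\pi/\alpha}$.

For $U\le u_0$, the matrix $e^{(u_0-U)(j+k)^2/8}$ is positive semidefinite and has diagonal entries at least $1$. By the Schur product theorem, its entrywise product with the Toeplitz matrix is at least $\sqrt{2\pi/\alpha}\,e^{-\pi^2/2\alpha}$ times the identity.

For $U>u_0$, its entries lie in $[0,1]$. Bounding the row sums shows that the entrywise product has norm at most $2\sqrt{2\pi/\alpha}$.

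Therefore, for large $K$,

$$N\ge\sqrt{2\pi/\alpha}\,\Big[\mathbb P(U\le u_0)\,e^{-c_2K/2}-2\,\mathbb P(U>u_0)\Big]\ge0.$$

So $F(a-b)V(a+b)$ is a positive semidefinite kernel in $(a,b)$.

**Duplication.** Following Ginibre [10], write the configurations of the two models as $a-b$ and $a+b$. The difference of the two sides of (A1) is then a positive multiple of

$$\iint\sin(v\cdot a)\sin(v\cdot b)\prod_eF(\nabla_ea-\nabla_eb)\,V(\nabla_ea+\nabla_eb)\,da\,db.$$

The integrand is a product of positive semidefinite kernels, so the integral is nonnegative. This proves (A1). ∎
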